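\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{Norm continuity of weak$^\ast$ homeomorphisms via $G_\delta$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without spectral theory, of Avil\'es' theorem on the automatic norm continuity of weak$^\ast$ homeomorphisms between nonseparable dual balls. It applies to every nonseparable Banach space with the dual Kadec property. In the dual ball of such a space, a weak$^\ast$ convergent sequence converges in norm exactly when any $G_\delta$ sets around its terms contain the terms of a sequence converging to a $G_\delta$ point.
\end{abstract}

\maketitle

\section{Introduction}

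This note gives an elementary proof of a theorem of Avil\'es \cite{A}: for certain nonseparable Banach spaces, a weak$^\ast$ homeomorphism between the dual balls has to be norm continuous. The statement fails for every separable space of infinite dimension \cite[Proposition 1]{A}.

Dual balls carry the weak$^\ast$ topology unless we mention the norm. We say that $X$ has the \emph{dual Kadec property} if the identity of $B_{X^\ast}$ is weak$^\ast$-to-norm continuous at every point of the sphere $S_{X^\ast}$. A \emph{long sum} is a $c_0$-sum or an $\ell_p$-sum, $1<p<\infty$, of uncountably many nonzero separable Banach spaces.

\begin{theorem}\label{norm}
Let each of $X$ and $Y$ be a nonseparable Banach space with the dual Kadec property, or a finite $\ell_1$-sum of such spaces. Then every weak$^\ast$ homeomorphism $f:B_{X^\ast}\To B_{Y^\ast}$ is norm-to-norm continuous.
\end{theorem}

\begin{theorem}\label{norms}
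Let $X$ and $Y$ be long sums and let $f:B_{X^\ast}\To B_{Y^\ast}$ be a weak$^\ast$ homeomorphism. If $x_n\to x$ in $B_{X^\ast}$ and $\|x_n\|\to\|x\|$, then $\|f(x_n)\|\to\|f(x)\|$.
\end{theorem}

Theorem~\ref{norm} covers the spaces for which norm continuity is established in \cite{A}. These are the long sums with the sequential dual Kadec--Klee property, such as $c_0(\Gamma)$ and $\ell_p(\Gamma)$ for uncountable $\Gamma$ and $1<p<\infty$, and their finite $\ell_1$-sums (see the comment after Lemma~\ref{sphere}). It also covers every nonseparable space whose dual norm is locally uniformly convex, for instance a nonseparable $L_p(\mu)$ with $1<p<\infty$. We have not seen the result stated in this generality. Some hypothesis on the norm is necessary \cite[Propositions 4 and 5]{A}.

In \cite[Theorems 2 and 3]{A} the two conclusions are stated for classes $\mathcal E$ and $\mathcal E_0$. These are defined by requiring that the convergence in question coincide with a topological notion called fiber convergence. The conclusions then hold by definition, and the work consists in showing that a space belongs to one of the classes \cite[Theorem 16]{A}. We recover that formulation too.

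\begin{theorem}\label{classes}\
\begin{enumerate}
\item The spaces of Theorem~\ref{norm} belong to $\mathcal E$, and long sums belong to $\mathcal E_0$.
\item The conclusion of Theorem~\ref{norm} holds for all $X,Y\in\mathcal E$, and that of Theorem~\ref{norms} for all $X,Y\in\mathcal E_0$.
\end{enumerate}
\end{theorem}

The difficulty lies in the interior of the ball. As is recalled in \cite{A}, the sphere is the set of $G_\delta$ points, so it is preserved, and this gives norm continuity on the sphere. To reach the interior, Avil\'es studies the maps between metrizable quotients of the ball by means of Shchepin's spectral theorem \cite{S}, in the form developed with Kalenda \cite{AK}. We observe that the sphere already controls the interior. A norm convergent sequence can be pushed, in a direction that countably many given vectors do not detect, until its limit lies on the sphere. This can be expressed with $G_\delta$ sets alone, so no quotients have to be compared.

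The idea of recognizing the norm by lifting sequences through fibers is due to Avil\'es \cite{A}. The scaling in Lemma~\ref{lift} and the semicontinuity estimate in Theorem~\ref{main}(2) are adapted from \cite[Lemma 15]{A}. Our contribution is Definition~\ref{anchored} and its use in place of spectral theory. Sections~\ref{sets} and~\ref{sequences} contain the whole proof of Theorems~\ref{norm} and~\ref{norms}. Section~\ref{fibers} serves only to translate it into Theorem~\ref{classes}. No result of \cite{A,AK,S} is used.

\section{$G_\delta$ sets in dual balls}\label{sets}

For $x\in B_{X^\ast}$ and a closed separable subspace $E\subset X$, put
$$[x]_E=\{u\in B_{X^\ast}: u|_E=x|_E\}.$$
This is a $G_\delta$ set. Conversely, every $G_\delta$ set containing $x$ contains some $[x]_E$, because a basic neighborhood of $x$ involves only finitely many vectors of $X$. Since $[x]_E$ decreases as $E$ grows, one $E$ can serve for countably many points and $G_\delta$ sets at once.

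If $X=\bigoplus_{\alpha\in\Gamma}X_\alpha$ is a long sum, then $X^\ast$ is the $\ell_q$-sum of the spaces $X_\alpha^\ast$ for some $1\leq q<\infty$, so every functional has countable support. Every separable subspace lies in $X_A=\bigoplus_{\alpha\in A}X_\alpha$ for some countable $A\subset\Gamma$. If $A$ contains the support of $x$, then
\begin{equation}\label{split}
\|x+z\|^q=\|x\|^q+\|z\|^q\quad\text{whenever } z|_{X_A}=0.
\end{equation}

\begin{lemma}\label{sphere}
Let $X$ be a long sum or a nonseparable space with the dual Kadec property. Every nonempty $G_\delta$ subset of $B_{X^\ast}$ meets $S_{X^\ast}$, and $S_{X^\ast}$ is the set of $G_\delta$ points of $B_{X^\ast}$.
\end{lemma}

Proof: A nonempty $G_\delta$ set contains some $[x]_E$. As $E\neq X$, some nonzero $z\in X^\ast$ vanishes on $E$, and the line $x+\mathbb R z$ meets the sphere at a point of $[x]_E$. In particular, all $G_\delta$ points lie on the sphere. Now let $\|x\|=1$. With the dual Kadec property, the sets $\{u\in B_{X^\ast}:\|u-x\|<1/m\}$ are weak$^\ast$ neighborhoods of $x$ whose intersection is $\{x\}$. In a long sum, \eqref{split} gives $[x]_{X_A}=\{x\}$ for $A$ the support of $x$.\qed\medskip

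A $G_\delta$ point of a compact space has a countable base of neighborhoods. So a long sum has the dual Kadec property as soon as weak$^\ast$ convergent \emph{sequences} in $B_{X^\ast}$ with limit on the sphere converge in norm. The dual Kadec--Klee property assumed in \cite{A} guarantees this.

\begin{lemma}\label{lift}
Let $x_n\to x$ in $B_{X^\ast}$ with $\|x\|<1$, and let $E\subset X$ be a closed separable subspace. Suppose that either
\begin{itemize}
\item[(a)] $\|x_n-x\|\to0$, or
\item[(b)] $X$ is a long sum, $\|x_n\|\to\|x\|$, and $E=X_A$, where $A$ contains the supports of $x$ and of all the $x_n$.
\end{itemize}
Then every $u\in[x]_E$ is the limit of a sequence of points $u_n\in[x_n]_E$.
\end{lemma}

Proof: Put $z=u-x$. In both cases, using \eqref{split} for (b), we have for $0\leq t<1$
$$\lim_n\|x_n+tz\|=\|x+tz\|\leq(1-t)\|x\|+t\|u\|<1.$$
Hence $t_n=\max\{t\in[0,1]:\|x_n+tz\|\leq1\}$ tends to $1$. Take $u_n=x_n+t_nz$.\qed

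\section{Anchored sequences}\label{sequences}

\begin{definition}\label{anchored}
A convergent sequence $(x_n)$ in a compact space $K$ is \emph{anchored} if, for any $G_\delta$ sets $G_n\ni x_n$, there are points $u_n\in G_n$ that converge to a $G_\delta$ point of $K$.
\end{definition}

\begin{theorem}\label{main}
Let $x_n\to x$ in $B_{X^\ast}$.
\begin{enumerate}
\item If $X$ is nonseparable and has the dual Kadec property, then $(x_n)$ is anchored if and only if $\|x_n-x\|\to0$.
\item If $X$ is a long sum, then $(x_n)$ is anchored if and only if $\|x_n\|\to\|x\|$.
\end{enumerate}
\end{theorem}

Proof: Assume the stated condition on the norms, and let $G_n\ni x_n$ be $G_\delta$ sets. If $\|x\|=1$, then $x$ is a $G_\delta$ point and we take $u_n=x_n$. If $\|x\|<1$, choose $E$ with $[x_n]_E\subset G_n$ for all $n$, enlarged in case (2) to have the form in Lemma~\ref{lift}(b). By Lemma~\ref{sphere} there is a $G_\delta$ point in $[x]_E$, and Lemma~\ref{lift} provides points $u_n\in G_n$ converging to it.

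Conversely, let $(x_n)$ be anchored. For any closed separable $E$, the choice $G_n=[x_n]_E$ gives points $u_n\in[x_n]_E$ converging to some $u\in S_{X^\ast}$. Passing to the limit on $E$ shows that $u\in[x]_E$.

In case (1), choose $E$ so that $\|(x_n-x)|_E\|=\|x_n-x\|$ for all $n$. Then
$$\|x_n-x\|=\|(u_n-u)|_E\|\leq\|u_n-u\|\To0$$
by the dual Kadec property at $u$.

In case (2), choose $E=X_A$, with $A$ containing the supports of $x$ and of all the $x_n$. Since $u_n-x_n\to u-x$, the weak$^\ast$ lower semicontinuity of the norm and \eqref{split} give
\begin{align*}
\limsup_n\|x_n\|^q&\leq1-\liminf_n\|u_n-x_n\|^q\\
&\leq1-\|u-x\|^q=\|x\|^q\leq\liminf_n\|x_n\|^q.
\end{align*}
Thus $\|x_n\|\to\|x\|$.\qed\medskip

Proof of Theorems~\ref{norm} and~\ref{norms}: Homeomorphisms preserve anchored sequences, so Theorem~\ref{main} leaves only the finite $\ell_1$-sums to be considered. The dual ball of such a sum is the product of the dual balls, with the maximum norm. In a finite product, a $G_\delta$ set containing a point contains a product of $G_\delta$ sets containing that point. Therefore a point is $G_\delta$ exactly when its coordinates are, and a sequence is anchored exactly when its coordinate sequences are. So here again the anchored sequences are the norm convergent ones.\qed

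\section{Fiber convergence}\label{fibers}

We recall the definitions of \cite{A}. Let $K$ be a compact space of uncountable weight. For a metrizable quotient $p_L:K\To L$, write $[x]_L=p_L^{-1}(p_L(x))$. Put $L\leq L'$ if $[x]_{L'}\subset[x]_L$ for all $x$. The supremum of countably many such quotients is obtained by intersecting their fibers. A family $\mathcal S$ of metrizable quotients is a \emph{cofinal $\sigma$-semilattice} if it is closed under countable suprema and every metrizable quotient lies below one of its members.

\begin{definition}\label{fiber}
A sequence $x_n\to x$ in $K$ is \emph{fiber convergent} if there is a cofinal $\sigma$-semilattice $\mathcal S$ such that, for all $L\leq L'$ in $\mathcal S$ and all $u\in[x]_L$, there are $u_n\in[x_n]_L$ with $p_{L'}(u_n)\to p_{L'}(u)$.

A nonseparable Banach space $X$ is in $\mathcal E$ if fiber convergence in $B_{X^\ast}$ is equivalent to norm convergence. It is in $\mathcal E_0$ if fiber convergence is equivalent to weak$^\ast$ convergence together with $\|x_n\|\to\|x\|$.
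\end{definition}

These are Definitions 11--14 of \cite{A}, with the points of $L'$ represented by points of $K$.

\begin{lemma}\label{compare}
If every nonempty $G_\delta$ subset of $K$ contains a $G_\delta$ point of $K$, then every fiber convergent sequence in $K$ is anchored.
\end{lemma}

Proof: Let $\mathcal S$ witness the fiber convergence of $x_n\to x$, and let $G_n\ni x_n$ be $G_\delta$ sets. By Urysohn's lemma and cofinality, some $L\in\mathcal S$ satisfies $[x_n]_L\subset G_n$ for all $n$. Choose a $G_\delta$ point $u\in[x]_L$ and then, in the same way, $L'\geq L$ in $\mathcal S$ with $[u]_{L'}=\{u\}$. The points $u_n\in G_n$ given by Definition~\ref{fiber} have no cluster point other than $u$, so they converge to $u$.\qed\medskip

Proof of Theorem~\ref{classes}: For (1) we must show that the fiber convergent sequences of $B_{X^\ast}$ are the anchored ones. Lemmas~\ref{sphere} and~\ref{compare} give one inclusion, the former being applied in each coordinate for a finite $\ell_1$-sum.

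For the other, let $L_E$ be the metrizable quotient $B_{E^\ast}$ of $B_{X^\ast}$, whose fibers are the sets $[x]_E$. Countable suprema of these quotients correspond to closed linear spans. By a classical argument, every metrizable quotient $L$ lies below some $L_E$. Indeed, the set $\{(u,v):p_L(u)\neq p_L(v)\}$ is $\sigma$-compact, so countably many of the open sets $\{(u,v):u(e)\neq v(e)\}$, $e\in X$, cover it. Let $E$ be the closed span of these vectors $e$.

Let $x_n\to x$ be anchored. For a long sum, let $\mathcal S$ consist of the $L_E$ with $E$ as in Lemma~\ref{lift}(b). For a space with the dual Kadec property, let it consist of all $L_E$, subject to $[x]_E=\{x\}$ if $\|x\|=1$. In both cases $\mathcal S$ is a cofinal $\sigma$-semilattice, and for $L\in\mathcal S$ every $u\in[x]_L$ is a limit of points $u_n\in[x_n]_L$. This follows from Theorem~\ref{main} and Lemma~\ref{lift} if $\|x\|<1$, while if $\|x\|=1$ then $u=x$ and we take $u_n=x_n$. So the sequence is fiber convergent. For a finite $\ell_1$-sum, use the subspaces $E_1\oplus\cdots\oplus E_k$, with $E_i$ chosen in this way for the $i$-th coordinate sequence, and lift each coordinate separately.

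Part (2) holds, as in \cite{A}, because fiber convergence is defined from the topology of $K$ alone and is therefore preserved by homeomorphisms.\qed\medskip

We finish with two remarks.

\begin{itemize}
\item For an uncountable $\ell_1$-sum of nonzero separable spaces, every convergent sequence in the dual ball is fiber convergent, which is the remaining assertion of \cite[Theorem 16]{A}. To see it, use the quotients $L_{X_A}$ with $A$ countable, and let $u_n$ agree with $x_n$ on $A$ and with $u$ outside $A$.

\item Bijectivity of $f$ is not needed in Theorems~\ref{norm} and~\ref{norms}. Any continuous map that sends $G_\delta$ points to $G_\delta$ points preserves anchored sequences, as one sees by taking preimages of the sets $G_n$. For example, every weakly continuous self-map of the ball of a nonseparable Hilbert space that sends the sphere into itself is norm continuous.
\end{itemize}

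\end{document}
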